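\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\mult}{\operatorname{mult}}

\title{Sharp discrete estimates of Kakeya type for joints in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cL$ be a family of $L$ distinct lines in $\F^n$, $n\geq 3$, let $J$ be its set of joints, and let $m(x)$ be the number of lines through $x$. We prove that
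\[
\sum_{x\in J}m(x)^{3/(n-1)}\lesssim L^{n/(n-1)}
\]
if the field $\F$ has characteristic zero, or has characteristic $p$ and $L\lesssim p^{3/2}$. The exponent $3/(n-1)$ and the threshold $p^{3/2}$ are both optimal. The case of $\mathbb{R}^3$ is due to Carbery and Iliopoulou, who expected an extension to characteristic zero, and an extension to $\mathbb{R}^n$ with exponent $n/(n-1)$. We thus confirm the first expectation and refute the second. In characteristic zero we also show that the exponent $n/(n-1)$ is correct for joints whose lines do not concentrate in a plane of codimension two, and we obtain a sharp bound for the number of joints with many lines and high multiplicity.
\end{abstract}

\section{Introduction}

Let $\F$ be a field and let $\cL$ be a family of $L$ distinct lines in $\F^n$, where $n\geq3$. We call lines \emph{independent} if their directions are linearly independent. A point lying on $n$ independent lines of $\cL$ is a \textbf{joint}, and $J$ denotes the set of joints. The joints theorem of Guth and Katz \cite{GK1}, as extended by Kaplan, Sharir and Shustin \cite{KSS} and by Quilodr\'an \cite{Q}, gives $|J|\lesssim L^{n/(n-1)}$.

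There are two natural ways to weight a joint $x$. One is the number $m(x)=\sum_{\ell\in\cL}\chi_\ell(x)$ of lines through it. The other is its multiplicity $N(x)$, the number of ordered $n$-tuples of independent lines of $\cL$ through it. Zhang \cite{Z} proved that in every field
\begin{equation}\label{zhang}
\sum_{x\in J}N(x)^{1/(n-1)}\lesssim L^{n/(n-1)}.
\end{equation}
Since $N(x)\gtrsim m(x)^2$ at a joint, it follows that
\begin{equation}\label{kak}
\sum_{x\in J}m(x)^{q}\lesssim L^{n/(n-1)}
\end{equation}
holds with $q=2/(n-1)$.

\textbf{Discrete Kakeya estimates.} The analogy with the Kakeya maximal conjecture suggests the exponent $q=n/(n-1)$ in \eqref{kak}. Carbery and Iliopoulou \cite[Theorem 1.6]{CI} established this in $\mathbb{R}^3$ by polynomial partitioning, and observed that it fails in $\mathbb{F}_p^3$. In \cite[Remark 1.9]{CI} they predicted that their estimate extends to all fields of characteristic zero, and that \eqref{kak} holds with $q=n/(n-1)$ in $\mathbb{R}^n$. (Their other main result, on joints of lines and a $k$-plane, has since been subsumed by the work of Tidor, Yu and Zhao \cite{TYZ}.) We know of no earlier proof of \eqref{kak} with $q>2/(n-1)$ when $n\geq4$. Here we find the best exponent in every dimension.

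\textbf{Rich joints.} The gain of \cite{CI} over \eqref{zhang} is a phenomenon of Szemer\'edi--Trotter type. Bounds with such a gain for the number of joints on many lines were found by Iliopoulou, in $\mathbb{R}^3$ \cite{I1}, and in $\mathbb{R}^n$ when any $n$ concurrent lines are independent \cite{I2}. Both papers use the partitioning method of \cite{GK2}. Recently Lewko \cite{Lew} and Miao and Xie \cite{MX} proved the planar Szemer\'edi--Trotter theorem in positive characteristic, with a necessary additional term; see also Yu \cite{Yu}. Our arguments avoid partitioning, and in positive characteristic they build on Lewko's method.

\bigskip
\textbf{Notation.} We write $A\lesssim B$ if $A\leq CB$ for a constant $C$ depending only on $n$, and $A\sim B$ if $A\lesssim B\lesssim A$. The letter $p$ denotes the characteristic of $\F$, with $p=\infty$ and $1/p=0$ in characteristic zero. We put $[s]=\{1,\dots,s\}$.

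\subsection{Statement of results}

\begin{theorem}[\textbf{Discrete Kakeya-type theorem}]\label{main}
For any field $\F$, any $n\geq3$ and any family of $L$ distinct lines in $\F^n$,
\[
\sum_{x\in J}m(x)^{3/(n-1)}\lesssim L^{n/(n-1)}\Big(1+\frac{L^2}{p^3}\Big)^{1/(n-1)}.
\]
\end{theorem}

The exponent $3/(n-1)$ is forced by joints whose lines are mostly coplanar. It improves when such concentration is excluded.

\begin{definition}
A joint $x$ is \emph{$j$-broad} if no $(j-1)$-plane contains more than half of the lines of $\cL$ through $x$. In particular, every joint is $2$-broad.
\end{definition}

\begin{theorem}[\textbf{Broad joints}]\label{broad}
If $\F$ has characteristic zero and $2\leq j\leq n-1$, then
\[
\sum_{x\in J,\ x\ j\text{-broad}}m(x)^{(j+1)/(n-1)}\lesssim L^{n/(n-1)}.
\]
\end{theorem}

The case $j=n-1$ is the inequality predicted in \cite{CI}, under a hypothesis which is vacuous when $n=3$. Our last result extends the bounds of \cite{I1,I2} to all dimensions, with no genericity assumption.

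\begin{theorem}[\textbf{Rich joints}]\label{rich}
If $\F$ has characteristic zero, then for all $k,\lambda\geq1$,
\[
\#\{x\in J:\ m(x)\geq k,\ N(x)\geq\lambda\}\lesssim\frac{L^{n/(n-1)}}{(k\lambda)^{1/(n-1)}}+\frac Lk .
\]
\end{theorem}

\begin{example}
We use a variant of Elekes' grid \cite{E}, in characteristic zero. Let $2\leq j\leq n$, let $h$ be a large integer and let $s\geq1$ be an integer. Put $k=h^{j-1}$, $r=ks$ and
\[
X=[r]\times[rh]^{j-1}\times[s]^{n-j},\qquad |X|=k^{j+1}s^n .
\]
Through each point of $X$ draw the $k$ lines with directions $(1,v,0)$, $v\in[h]^{j-1}$, and the $n-j$ lines parallel to the last $n-j$ axes. Counting intercepts with the first coordinate hyperplane, there are $\lesssim k(rh)^{j-1}s^{n-j}=k^{j+1}s^{n-1}$ lines of the first kind. There are $(n-j)|X|/s$ of the second. Hence
\[
|X|\gtrsim L^{n/(n-1)}k^{-(j+1)/(n-1)}.
\]
A $(j-1)$-plane through $x\in X$ contains at most $k/h$ of the lines of the first kind through $x$. So $x$ is a $j$-broad joint with $m(x)\sim k$ and $N(x)\gtrsim k^j$.

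Letting $h\to\infty$ shows that the exponents of $m(x)$ in Theorems~\ref{main} and~\ref{broad} cannot be raised. In particular, \emph{for $n\geq4$ the estimate \eqref{kak} is false in $\mathbb{R}^n$ with $q=n/(n-1)$}. The example also attains the first term in Theorem~\ref{rich} for $\lambda\sim k^j$. The second term is attained by $\sim L/k$ separate bushes.
\end{example}

\begin{example}
Let $A\subseteq\mathbb{F}_p$ have $h$ elements. Take the $hp$ lines of $\mathbb{F}_p^2\times\{0\}$ with slope in $A$. Through each point of $A\times\mathbb{F}_p\times\{0\}$ add the lines parallel to the last $n-2$ axes. Then $L=(n-1)hp$, and
\[
\sum_{x\in J}m(x)^{3/(n-1)}\geq hp\cdot h^{3/(n-1)}\sim L^{n/(n-1)}(L^2/p^3)^{1/(n-1)}.
\]
Together with the axis-parallel grid, this shows that Theorem~\ref{main} is sharp for all $L\lesssim p^2$.
\end{example}

\begin{remark}
For $k\leq L^{1/2}$, summing Theorem~\ref{rich} over dyadic $\lambda\lesssim k^n$ gives
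\[
\sum_{x\in J:\ k\leq m(x)<2k}N(x)^{1/(n-1)}\lesssim L^{n/(n-1)}k^{-1/(n-1)}\log(2k),
\]
a power saving over \eqref{zhang}. We do not know whether the logarithm is needed. We do not determine the sharp form of Theorem~\ref{main} for $L$ much larger than $p^2$, and we do not extend the description of quasi-extremisers given in \cite{CI}.
\end{remark}

\subsection{Outline of the paper}
Section~\ref{prelim} explains the scheme of the proofs and develops the tools. The main ones are two bounds for the Hilbert function of a point set with many incidences. Theorems~\ref{main} and~\ref{broad} are proved together in Section~\ref{sec-main}, and Theorem~\ref{rich} in Section~\ref{sec-rich}. The only incidence theorem that we quote is \eqref{zhang}, which is used once, in the proof of Theorem~\ref{main}.

\section{Preliminaries for Theorems~\ref{main}, \ref{broad} and \ref{rich}}\label{prelim}

Extending the field changes neither $J$, $m$, $N$ nor broadness, so we assume that $\F$ is algebraically closed. We fix generic coordinates $u_1,\dots,u_n$, so that for each $i$:
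\begin{equation}\label{generic}
\text{$(u_1,\dots,u_i)$ is injective on the span of the directions of any $i$ independent lines of $\cL$.}
\end{equation}
For real $d\geq0$, let $\Pol_d$ be the space of polynomials in $u_1,\dots,u_n$ of degree at most $d$. Its dimension is at least $d^n/n!$. The \emph{Hilbert function} $H_Q(d)$ of a finite set $Q\subseteq\F^n$ is the dimension of the space of restrictions to $Q$ of elements of $\Pol_d$.

\subsection{Scheme of the proof}
A non-zero $G\in\Pol_B$ has total multiplicity at most $LB$ at the joints. We therefore look for a polynomial of low degree with multiplicity proportional to $m(x)^q$ at each joint $x$. Joints that lie mostly on poor lines can be counted directly. What remains is a set $Q$ in which every point is on about $k$ lines and every line has at least $r$ points. We show that polynomials of degree $r/20$ see such a set as if it had only $O(|Q|/k)$ points. This saving of $k$ carries over to vanishing conditions of high order, and it produces the gain over \eqref{zhang}. Finally, a polynomial that vanishes to high order along a line does so at all joints on that line. Different values of $k$ therefore rarely have to pay for the same line, and no logarithm is lost.

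\subsection{Multiplicities and types}
Let $G$ be a non-zero polynomial. The Hasse derivative $D^\gamma G(x)$ is the coefficient of $(u-x)^\gamma$ in $G$. It is a polynomial in $x$ of degree at most $\deg G$. If $Y$ is a point or a line, with ideal $I(Y)$, let $\mult(G,Y)$ be the largest $\nu$ with $G\in I(Y)^\nu$. For $x\in\ell$ put
\[
b_G(x,\ell)=\mult(G,x)-\mult(G,\ell)\geq0 .
\]
Order the multi-indices by increasing length $|\gamma|$. Among those of equal length, let $\gamma$ come earlier when $(\gamma_n,\dots,\gamma_1)$ is lexicographically larger. The \emph{type} of $G$ at $x$ is the first $\gamma$ with $D^\gamma G(x)\neq0$; its length is $\mult(G,x)$. The type of $G$ along $\ell$ is the first $\gamma$ for which $D^\gamma G$ does not vanish identically on $\ell$.

Part (i) of the next lemma is the mechanism behind Zhang's proof of \eqref{zhang}, and it is also used in \cite{CI}.

\begin{lemma}\label{types}
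Let $G\in\Pol_B$ be non-zero.
\begin{enumerate}[{\rm(i)}]
\item For every line $\ell$, $\sum_{x\in\ell}b_G(x,\ell)\leq B$.
\item If $\ell_1,\dots,\ell_i\in\cL$ are independent lines through $x$, and $G$ has type $\gamma$ at $x$, then
\[
\gamma_1+\dots+\gamma_i\leq b_G(x,\ell_1)+\dots+b_G(x,\ell_i).
\]
\item At all but at most $B$ points of a line $\ell$, the type of $G$ equals its type along $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In coordinates $(t,y)$ with $\ell=\{y=0\}$, write $G=\sum_\mu c_\mu(t)y^\mu$. Choose $c_\mu\neq0$ with $|\mu|=\mult(G,\ell)$. Then $b_G(x,\ell)$ is at most the order of vanishing of $c_\mu$ at $x$, and $\deg c_\mu\leq B$.

(ii) Translate $x$ to the origin, and let $f$ be the lowest homogeneous part of $G$. Let $V$ be the span of $\ell_1,\dots,\ell_i$, and let $b$ be the right-hand side of the asserted inequality. We may assume that $b<\deg f$. The ideals $I(\ell_h)$ are homogeneous, so $f\in I(\ell_h)^{\mult(G,\ell_h)}$. In coordinates having $\ell_1,\dots,\ell_i$ as their first axes, this says that $f$ has degree at most $b_G(x,\ell_h)$ in the $h$-th variable. Hence $f\in I(V)^{\deg f-b}$.

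By \eqref{generic}, $I(V)$ is generated by linear forms $y_h=u_h-\phi_h(u_1,\dots,u_i)$, $h>i$. Put $y_h=u_h$ for $h\leq i$. Every monomial $y^\delta$ of $f$ then has $\delta_1+\dots+\delta_i\leq b$. Now $y^\delta$ equals $u^\delta$ plus a combination of monomials with later exponents. So the first exponent of $f$ is the same in the variables $y$ as in the variables $u$, and this exponent is $\gamma$.

(iii) If $\gamma$ is the type along $\ell$, the exceptional points are zeros of $D^\gamma G$ on $\ell$.
\end{proof}

Applying (ii) with $i=n$ at each joint, and then (i), we obtain
\begin{equation}\label{total}
\sum_{x\in J}\mult(G,x)\leq LB\qquad\text{for all non-zero }G\in\Pol_B .
\end{equation}

\subsection{Counting vanishing conditions}

\begin{lemma}\label{box}
Let $Q\subseteq\F^n$ be finite, and let $w_1,\dots,w_n\geq\beta\geq1$ be integers. The conditions
\[
D^\gamma G(x)=0\quad\text{whenever $x\in Q$ and $\gamma_i<w_i$ for all $i$}
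\]
define a subspace of $\Pol_B$ of codimension $\lesssim w_1\cdots w_n\,H_Q(B/\beta)$.
\end{lemma}

\begin{proof}
Suppose first that every $w_i$ equals $\beta$. The conditions then define an ideal $\mathfrak a$, which contains $f^{n\beta}$ for each $f\in I(Q)$. Fix a graded monomial order. Call a monomial \emph{standard} for an ideal if it is not the leading monomial of any element of that ideal. The codimension of an ideal in $\Pol_B$ is the number of its standard monomials of degree at most $B$. If $u^\gamma$ is standard for $\mathfrak a$, then $u^{\lfloor\gamma/(n\beta)\rfloor}$ is standard for $I(Q)$, where the floor is taken in each coordinate. So the codimension is at most $(n\beta)^nH_Q(B/\beta)$.

In general, put $q_i=\lceil w_i/\beta\rceil$ and choose distinct $c_1,c_2,\dots\in\F$. For $\epsilon\in\F$, consider the linear map $T_\epsilon$ on $\Pol_B$ which records, for each $x\in Q$, the remainder of $G$ modulo the $n$ monic polynomials
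\[
\prod_{\nu=1}^{q_i}(u_i-x_i-\epsilon c_\nu)^\beta,\qquad 1\leq i\leq n.
\]
For $\epsilon\neq0$, the Chinese remainder theorem shows that $\ker T_\epsilon$ is defined by the conditions of the first case on $q_1\cdots q_n$ translates of $Q$. Thus $T_\epsilon$ has rank $\lesssim q_1\cdots q_n\beta^nH_Q(B/\beta)$. The matrix of $T_\epsilon$ depends polynomially on $\epsilon$, so the same bound holds for $T_0$. Every element of $\ker T_0$ satisfies the conditions in the statement.
\end{proof}

\begin{lemma}\label{cost}
Let $Q$ be a finite set and let $\cM\subseteq\cL$. Suppose that each point of $Q$ lies on $j$ independent lines of $\cM$, and that each line of $\cM$ contains at least $r\geq1$ points of $Q$. Let $B\geq r$ and $a\geq21B/r$. Then $\Pol_B$ has a subspace of codimension
\[
\lesssim a^{n-j}(B/r)^jH_Q(r/20)
\]
whose non-zero elements have multiplicity at least $a$ along every line of $\cM$.
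\end{lemma}

\begin{proof}
Put $\beta=\lceil20B/r\rceil\leq a$. Take the subspace of Lemma~\ref{box} with $w_i=j\beta+1$ for $i\leq j$ and $w_i=\lceil2a\rceil$ for $i>j$. It has the required codimension. Let $G$ be a non-zero element of it, and choose $x\in Q$ with $\mu=\mult(G,x)$ minimal. By Lemma~\ref{types}(i),
\[
\mult(G,\ell)\geq\mu-B/r\geq\mu-\beta\qquad\text{for all }\ell\in\cM.
\]
By Lemma~\ref{types}(ii), the type $\gamma$ of $G$ at $x$ therefore has $\gamma_1+\dots+\gamma_j\leq j\beta$. Since $D^\gamma G(x)\neq0$, we must have $\gamma_i\geq2a$ for some $i>j$. So $\mu\geq2a$, and $\mu-\beta\geq a$.
\end{proof}

\subsection{Hilbert functions of incidence configurations}

\begin{definition}
A \emph{$(k,r)$-configuration} consists of a non-empty finite set $Q$ of points, a family $\cM\subseteq\cL$, and a set of incident pairs in $Q\times\cM$, which we call \emph{joined}. Each point must be joined to at least $k>0$ lines, and each line to at least $r$ points.
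\end{definition}

The next proof uses the scaling method for design matrices of \cite{BDWY,DSW}; see \cite{DGOS} for a block version. Dvir and Gopi \cite{DG} applied that method to the values of polynomials on rich lines. Here we use all the linear relations on a line at once, which avoids losing a power of $r$. The scaling itself is of the kind introduced by Barthe \cite{B} and Forster \cite{F}.

\begin{proposition}\label{scaling}
Suppose that $\F$ has characteristic zero. Every $(k,r)$-configuration with $r\geq20$ satisfies
\[
H_Q(r/20)\lesssim|\cM|\,r/k^2 .
\]
\end{proposition}

\begin{proof}
The configuration is defined over a finitely generated field, which embeds in $\mathbb{C}$. So we may take $\F=\mathbb{C}$. Put $d=\lfloor r/20\rfloor$. Let $Q_\ell$ be the set of points joined to $\ell$, and let $k_x$ be the number of lines joined to $x$.

For $\tau\in\mathbb{R}^Q$, let $M_\ell$ be the matrix with rows $e^{\tau_x/2}(1,x_1,\dots,x_1^d)$, $x\in Q_\ell$. The first coordinates $x_1$ of these points are distinct, by \eqref{generic}. Let $P_\ell=M_\ell(M_\ell^*M_\ell)^{-1}M_\ell^*$ be the orthogonal projection onto the column space of $M_\ell$. We regard it as a $Q\times Q$ matrix by adding zeros. Consider
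\[
\Psi(\tau)=\sum_{\ell\in\cM}\Big(\log\det(M_\ell^*M_\ell)-\frac{d+1}{|Q_\ell|}\sum_{x\in Q_\ell}\tau_x\Big).
\]
By the Cauchy--Binet formula, $\det(M_\ell^*M_\ell)=\sum_Sc_S\exp(\sum_{x\in S}\tau_x)$. Here $S$ ranges over the $(d+1)$-element subsets of $Q_\ell$, and all $c_S$ are positive. The largest of the exponents is at least their average, so $\Psi$ is bounded below. Being smooth, it has points where its gradient is arbitrarily small. Moreover,
\[
\frac{\partial\Psi}{\partial\tau_x}=\sum_{\ell:\ x\in Q_\ell}\Big(P_\ell(x,x)-\frac{d+1}{|Q_\ell|}\Big),\qquad\frac{d+1}{|Q_\ell|}\leq\frac12 .
\]
We can therefore fix $\tau$ so that $A=\sum_\ell P_\ell$ satisfies $A(x,x)\leq3k_x/4$ for all $x$.

Let $U\subseteq\mathbb{C}^Q$ consist of the functions $f(x)=e^{\tau_x/2}G(x)$ with $G\in\Pol_d$, so that $\dim U=H_Q(d)$. For $f\in U$ we have $P_\ell f=f\chi_{Q_\ell}$, and hence $Af(x)=k_xf(x)$. The off-diagonal part $E$ of $A$ thus satisfies
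\[
Ef(x)=(k_x-A(x,x))f(x),\qquad\text{whence}\qquad\|Ef\|_2\geq\tfrac k4\|f\|_2 .
\]
Summing over an orthonormal basis of $U$ gives $\|E\|_{\rm HS}^2\geq k^2H_Q(d)/16$. On the other hand, two points lie on at most one line, so the off-diagonal parts of the $P_\ell$ have disjoint supports. Hence
\[
\|E\|_{\rm HS}^2\leq\sum_\ell\|P_\ell\|_{\rm HS}^2=|\cM|(d+1).\qedhere
\]
\end{proof}

In positive characteristic we have a substitute when the lines at each point are coplanar. The slope variable $z$ and the divisibility \eqref{contact} below are taken from Lewko's planar argument \cite{Lew}.

\begin{proposition}\label{fans}
Let $\F$ be arbitrary. Consider a $(k,r)$-configuration with $r\geq20$ in which, for each $x\in Q$, the lines joined to $x$ are coplanar and at least two in number. Then
\begin{equation}\label{fanbound}
H_Q(r/20)\lesssim\frac{|\cM|\,r}{k^2}\Big(1+\frac{rk}p\Big).
\end{equation}
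Moreover, either $rk\lesssim p$ or $k\lesssim L/p$.
\end{proposition}

\begin{proof}
Put $d=\lfloor r/20\rfloor$, so that $d+1\leq r/10$. Since $H_Q(d)\leq|\cM|(d+1)$, we may assume in proving \eqref{fanbound} that $k\geq4$. Set
\[
a=\max\{1,\lfloor\min(k,p/r)\rfloor\},\qquad B=a(d+1),\qquad e=\lfloor k/2\rfloor .
\]
By \eqref{generic}, each $\ell\in\cM$ has a direction of the form $(1,z_\ell,\dots)$. Lift it to the line $\tilde\ell=\ell\times\{z_\ell\}$ in $\F^{n+1}$, parametrised by $t=u_1$. Let $W$ be the space of polynomials $S(u,z)$ of degree at most $B$ in $u$ and at most $e$ in $z$. Let $W_0\subseteq W$ consist of those which vanish on all the lifted lines.

\begin{claim}\label{wronski}
Suppose that $a\geq2$. If $S,\partial_3S,\dots,\partial_nS\in W_0$, then $\partial_1S,\partial_2S,\partial_zS\in W_0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{wronski}]
As $a\geq2$, we have $B\leq rk/10$ and $B<p$. Fix $x\in Q$. By \eqref{generic}, the plane of the lines joined to $x$ is parallel to vectors $v=(1,0,\dots)$ and $w=(0,1,\dots)$. These lines have directions $v+z_\ell w$, with distinct $z_\ell$. The coefficient of $s^i$ in $S(x+s(v+zw),z)$ is a polynomial in $z$ of degree at most $e+i$, and it has at least $k$ roots. Consequently,
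\begin{equation}\label{contact}
s^{\kappa}\ \text{ divides }\ S(x+s(v+zw),z),\qquad\text{where }\kappa=\lceil k/2\rceil\geq2 .
\end{equation}

Now fix $\ell\in\cM$. Let $U(t)$ and $V(t)$ be the restrictions to $\tilde\ell$ of $\partial_zS+u_1\partial_2S$ and $\partial_2S$ respectively. Both have degree at most $B$. For $x$ joined to $\ell$, differentiate \eqref{contact} in $z$ and put $z=z_\ell$, $s=t-x_1$. Since $\partial_3S,\dots,\partial_nS$ vanish on $\tilde\ell$, we find that
\[
U-x_1V\ \text{ vanishes to order at least $\kappa$ at }t=x_1 .
\]
This holds for at least $r$ distinct values $x_1$. So the Wronskian $U'V-UV'$ has at least $r(\kappa-1)\geq rk/4>2B$ zeros, counted with multiplicity, and it is the zero polynomial.

Non-zero polynomials of distinct degrees less than $p$ have non-zero Wronskian, as one sees from the leading coefficient. It follows that $U$ and $V$ are scalar multiples of a single polynomial $f$. If they were not both zero, all but at most one of the polynomials $U-x_1V$ would be non-zero multiples of $f$. Then $f$ would have at least $(r-1)\kappa>B$ zeros, which is impossible. Thus $U=V=0$, so $\partial_2S$ and $\partial_zS$ vanish on $\tilde\ell$. Differentiating $S$ along $\tilde\ell$ shows that $\partial_1S$ does too.
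\end{proof}

Let $W_1$ consist of those $S\in W$ whose partial derivatives of order less than $a$ in the variables $u_3,\dots,u_n$ all lie in $W_0$. Then
\begin{equation}\label{upper}
\operatorname{codim}_WW_1\leq a^{n-2}|\cM|(B+1)\lesssim a^{n-1}|\cM|\,r .
\end{equation}
Let $S=\sum_{i\leq e}S_i(u)z^i\in W_1$. Then \emph{all} partial derivatives of $S$ of order less than $a$ lie in $W_0$. This follows from Claim~\ref{wronski}, by induction on the number of differentiations in $u_1,u_2,z$. For $x\in Q$ and $|\gamma|<a$, the polynomial $\partial_u^\gamma S(x,z)$ therefore has at least $k>e$ roots in $z$, and so is zero. Since $a\leq p$, each $S_i$ vanishes to order at least $a$ at every point of $Q$.

Choose $Q'\subseteq Q$ with $|Q'|=H_Q(d)$, and polynomials $f_x\in\Pol_d$ with $f_x(y)=\delta_{xy}$ for $x,y\in Q'$. The polynomials
\[
z^if_x(u)^a(u-x)^\gamma,\qquad 0\leq i\leq e,\quad x\in Q',\quad|\gamma|<a,
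\]
belong to $W$. By the previous paragraph, no non-trivial combination of them belongs to $W_1$. Hence $\operatorname{codim}_WW_1\gtrsim ka^nH_Q(d)$. Comparing this with \eqref{upper}, and using $1/a\lesssim1/k+r/p$, we obtain \eqref{fanbound}.

For the last assertion, project to the $(u_1,u_2)$-plane. A line of $\cM$ is joined to at least $r$ points, and each of these is joined to a line of different slope. So $\cM$ projects to at least $r>d$ distinct lines, each containing at least $r$ projected points. No non-zero polynomial in $u_1,u_2$ of degree at most $d$ can then vanish on $Q$. Thus $H_Q(d)\gtrsim r^2$, and \eqref{fanbound} gives
\[
r^2\lesssim\frac{Lr}{k^2}+\frac{Lr^2}{kp}.
\]
So either $k\lesssim L/p$, or else $k\geq L/p$ and $rk\lesssim L/k\leq p$.
\end{proof}

\section{Proof of Theorems~\ref{main} and \ref{broad}}\label{sec-main}

\textbf{Structure of the proof.} Step 1 puts the two theorems in a common form. In Step 2 we extract configurations at every scale, starting with the joints that lie on the most lines. We arrange that each line is used by few scales; this plays the role of the comparison of scales in Step 5 of \cite[Section 5]{CI}. Step 3 counts the joints that are discarded. Step 4 bounds the Hilbert functions of the configurations, and Step 5 counts the remaining joints with a single polynomial.

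\medskip
\textbf{Step 1: A common formulation.} We choose a set $X\subseteq J$ and, for each $x\in X$, a family $\cL_x\subseteq\cL$ of lines through $x$.

For Theorem~\ref{broad}, let $X$ be the set of $j$-broad joints, and let $\cL_x$ consist of all the lines through $x$.

For Theorem~\ref{main}, put $j=2$. A $3$-broad joint has $N(x)\geq m(x)^3/4$. Indeed, there are at least that many independent triples through $x$, and each extends to an independent $n$-tuple. These joints are therefore controlled by \eqref{zhang}. Let $X$ be the set of the other joints. For $x\in X$, choose a $2$-plane containing more than half of the lines through $x$, and let $\cL_x$ consist of the lines through $x$ in that plane. As $m(x)\geq3$, we have $|\cL_x|\geq2$.

In both cases $|\cL_x|\sim m(x)$, and
\begin{equation}\label{half}
\text{any subfamily with more than half of the lines of $\cL_x$ contains $j$ independent lines.}
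\end{equation}
We say that $x$ is joined to $\ell$ if $\ell\in\cL_x$. Let $K\geq1$ be a constant depending only on $n$, to be fixed in Step 5. Implicit constants will not depend on $K$. Put
\[
\theta=\frac{j+1}{n-1},\qquad\Lambda=1+\frac{L^2}{p^3},\qquad B_0=(K\Lambda L)^{1/(n-1)}.
\]
Throughout this section $k$ is a power of $2$ with $1\leq k\leq L$. Let $X_k=\{x\in X:k\leq|\cL_x|<2k\}$. Both theorems will follow once we show that
\begin{equation}\label{goal}
\sum_kk^\theta|X_k|\lesssim LB_0 .
\end{equation}

\medskip
\textbf{Step 2: Extracting the configurations.} Put $r_k=21B_0k^{1-\theta}$. Since $k^{\theta-1}\leq L^{1/(n-1)}\leq B_0$, we have $r_k\geq21$. Call $\rho\in\{1,\frac12,\frac14,\dots\}$ \emph{admissible} for $k$ if
\[
\rho^{n+1}k\geq1\qquad\text{and}\qquad\rho r_k\geq20 .
\]
The value $\rho=1$ is always admissible. The least admissible value $\sigma_k$ satisfies
\begin{equation}\label{sigma}
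\sigma_kr_k\lesssim k^{-1/(n+1)}r_k+1 .
\end{equation}

We define sets $R_k\subseteq X_k$, together with $Q_k(\rho)\subseteq R_k$ and $\cM_k(\rho)\subseteq\cL$ for admissible $\rho$, by downward induction on $k$. Say that $x\in X_k$ is \emph{covered} if it lies on a line of some $\cM_{k'}(\rho)$ with
\[
k'>k\qquad\text{and}\qquad\rho^n(k')^\theta\geq k^\theta .
\]
Let $R_k$ be the set of points of $X_k$ that are not covered.

Starting from $R_k$, we carry out one stage of deletions for each admissible $\rho$, in increasing order. During stage $\rho$, call a line \emph{poor} if it is joined to fewer than $\rho r_k$ of the points currently surviving. As long as some surviving point $x$ has at least half of the lines of $\cL_x$ poor, we delete $x$ and \emph{charge} it to each of those poor lines. Let $Q_k(\rho)$ be the set surviving at the end of the stage. Let $\cM_k(\rho)$ be the family of lines joined to at least $\rho r_k$ points of $Q_k(\rho)$.

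Unless it is empty, $(Q_k(\rho),\cM_k(\rho))$ is a $(k/2,\rho r_k)$-configuration. By \eqref{half}, each of its points is joined to $j$ independent lines of $\cM_k(\rho)$.

Suppose that $\ell\in\cM_k(\rho)\cap\cM_{k'}(\rho)$ with $k<k'$. Then $\ell$ contains a point of $X_k$ which is not covered, so $k'/k<\rho^{-n/\theta}$. Hence, for every line $\ell$ and every $\rho$,
\begin{equation}\label{overlap}
\#\{k:\ \ell\in\cM_k(\rho)\}\lesssim1+\log(1/\rho).
\end{equation}

\medskip
\textbf{Step 3: Counting the deleted joints.} Let $\rho_k(\ell)$ be the largest admissible $\rho$ with $\ell\in\cM_k(\rho)$, or $0$ if there is none. By \eqref{overlap},
\[
\sum_k\rho_k(\ell)\lesssim\sum_\rho\rho\,(1+\log(1/\rho))\lesssim1 .
\]
Fix $k$ and $\ell$, and put $\rho'=\max\{2\rho_k(\ell),\sigma_k\}$. When $\ell$ is first charged, it is joined to fewer than $\rho'r_k$ surviving points. If this happens in a stage $\rho\leq\rho'$, that is because $\ell$ is poor. If it happens later, that is because $\ell\notin\cM_k(\rho')$. So at most $\rho'r_k$ points of $R_k$ are charged to $\ell$.

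Each deleted point is charged to at least $k/2$ lines. Using \eqref{sigma} and $k^{\theta-1}r_k=21B_0$, we get
\begin{equation}\label{deleted}
\sum_kk^\theta|R_k\setminus Q_k(1)|\lesssim\sum_{\ell\in\cL}\sum_k\Big(B_0\rho_k(\ell)+B_0k^{-1/(n+1)}+k^{\theta-1}\Big)\lesssim LB_0 .
\end{equation}
In the last inequality we used $\sum_kk^{\theta-1}\leq\sum_kk^{1/(n-1)}\lesssim B_0$.

\medskip
\textbf{Step 4: The Hilbert functions.} We claim that for admissible $\rho$ and $r=\rho r_k$,
\begin{equation}\label{hilb}
H_{Q_k(\rho)}(r/20)\lesssim K^{1/2}\Lambda\,|\cM_k(\rho)|\,r/k^2 .
\end{equation}
We may assume that $Q_k(\rho)$ is non-empty. In characteristic zero, \eqref{hilb} follows from Proposition~\ref{scaling}.

In positive characteristic we are in the setting of Theorem~\ref{main}. Thus $\theta=3/(n-1)<2$, and Proposition~\ref{fans} applies. It remains to check that $rk/p\lesssim K^{1/2}\Lambda$. This is clear if $rk\lesssim p$. Otherwise $k\lesssim L/p\leq(\Lambda L)^{1/3}$, and so
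\[
\frac{rk}p\lesssim\frac{B_0k^{2-\theta}}p\lesssim K^{1/(n-1)}\frac{(\Lambda L)^{2/3}}p=K^{1/(n-1)}\Lambda^{2/3}\Big(\frac{L^2}{p^3}\Big)^{1/3}\leq K^{1/2}\Lambda .
\]

\medskip
\textbf{Step 5: One polynomial for all scales.} Choose $T$ so large that $B=TB_0$ is at least every $r_k$. We seek a non-zero $G\in\Pol_B$ such that, for all $k$ and all admissible $\rho$,
\begin{equation}\label{want}
\mult(G,\ell)\geq T\rho^nk^\theta\qquad\text{for all }\ell\in\cM_k(\rho).
\end{equation}
Fix $k$ and $\rho$, and put $a=T\rho^nk^\theta$ and $r=\rho r_k$. Admissibility gives $21B/r=Tk^{\theta-1}/\rho\leq a$. By Lemma~\ref{cost} and \eqref{hilb}, we can ensure \eqref{want} for this pair by imposing
\[
\lesssim(T\rho^nk^\theta)^{n-j}\Big(\frac{Tk^{\theta-1}}\rho\Big)^jK^{1/2}\Lambda\,|\cM_k(\rho)|\,\frac{\rho B_0k^{1-\theta}}{k^2}
\]
linear conditions. The exponent of $k$ in this expression is $\theta(n-1)-(j+1)=0$. The exponent of $\rho$ is $n(n-j)-j+1\geq2$, because $j\leq n-1$. By \eqref{overlap}, the total number of conditions is
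\[
\lesssim T^nK^{1/2}\Lambda B_0\sum_\rho\rho^2\sum_k|\cM_k(\rho)|\lesssim T^nK^{1/2}\Lambda LB_0=K^{-1/2}B^n .
\]
We now fix $K$ large enough, in terms of $n$, that this number is less than $\dim\Pol_B$. Then $G$ exists.

By \eqref{want}, $\mult(G,x)\geq Tk^\theta$ whenever $x\in X_k$ is covered or belongs to $Q_k(1)$. So \eqref{total} gives
\[
\sum_kk^\theta\big(|X_k\setminus R_k|+|Q_k(1)|\big)\leq LB/T=LB_0 .
\]
Adding \eqref{deleted} yields \eqref{goal}. This proves Theorems~\ref{main} and~\ref{broad}. \qed

\section{Proof of Theorem~\ref{rich}}\label{sec-rich}

Joints of equal multiplicity may have their lines distributed among subspaces in quite different ways. To treat them together without a logarithmic loss, we impose vanishing conditions adaptively, until no non-zero polynomial is left.

By summing over $k,2k,4k,\dots$, it is enough to prove the stated bound for
\[
X=\{x\in J:\ k\leq m(x)<2k,\ N(x)\geq\lambda\}.
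\]
Put $r=|X|k/(8L)$. If $r<20$, then $|X|\lesssim L/k$. So assume that $r\geq20$, and put $B=r/20$. Note that $LB=|X|k/160$.

\medskip
\textbf{Step 1: A box of multi-indices at each joint.} For $x\in X$ and $1\leq i\leq n$, choose an $(i-1)$-plane $V_i$ through $x$ containing as many as possible of the lines through $x$. Let $m_i(x)$ be the number of lines through $x$ not contained in $V_i$. Then
\[
2k>m_1(x)\geq\dots\geq m_n(x)\geq1 .
\]
Among $n$ independent lines through $x$, at least $n-i+1$ are not contained in $V_i$. Choosing successively for $i=n,n-1,\dots,1$, we can order them so that the $i$-th is not contained in $V_i$. Hence $N(x)\leq n!\prod_im_i(x)$. It follows that the box
\[
\Gamma_x=\{\gamma:\ \gamma_i\leq nk/m_i(x)\text{ for all }i\}
\]
satisfies
\begin{equation}\label{gamma}
|\Gamma_x|\lesssim k^n/\lambda .
\end{equation}

\medskip
\textbf{Step 2: Every polynomial has constant type on a configuration.}

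\begin{claim}\label{constant}
For every non-zero $G\in\Pol_B$ there are a non-empty set $Q\subseteq X$ and a multi-index $\gamma$ such that $H_Q(B)\lesssim|Q|/k$ and, for all $x\in Q$, the type of $G$ at $x$ is $\gamma$ and $\gamma\in\Gamma_x$.
\end{claim}

\begin{proof}
Call $x\in X$ \emph{tame} if $\sum_{\ell\ni x}b_G(x,\ell)\leq k$, the sum being over lines of $\cL$. By Lemma~\ref{types}(i), at most $LB/k=|X|/160$ points of $X$ are not tame.

Let $x$ be tame. Choose lines $\ell_1,\dots,\ell_n\in\cL$ through $x$ in turn, with $\ell_i$ minimising $b_G(x,\ell)$ among the lines outside the span of $\ell_1,\dots,\ell_{i-1}$. There are at least $m_i(x)$ such lines, so $b_G(x,\ell_i)\leq k/m_i(x)$. By Lemma~\ref{types}(ii), the type of $G$ at $x$ belongs to $\Gamma_x$.

Join a tame point $x$ to a line $\ell\in\cL$ through it if the type of $G$ at $x$ equals its type along $\ell$. By Lemma~\ref{types}(iii), the number of joined pairs is at least
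\[
\tfrac{159}{160}|X|k-LB>\tfrac12|X|k .
\]
Repeatedly delete any point joined to fewer than $k/8$ remaining lines, and any line joined to fewer than $r$ remaining points. This destroys at most $|X|k/8+Lr=|X|k/4$ pairs, so some pairs remain. Let $(Q,\cM)$ be a connected component of the remaining bipartite graph. It is a $(k/8,r)$-configuration, and by connectedness $G$ has the same type at all of its points. Counting its pairs gives $|\cM|r\leq2k|Q|$. Proposition~\ref{scaling} now yields $H_Q(B)\lesssim|Q|/k$.
\end{proof}

\medskip
\textbf{Step 3: Exhausting the polynomials.} Start with $W=\Pol_B$. While $W\neq\{0\}$, choose a non-zero $G\in W$, take $Q$ and $\gamma$ from Claim~\ref{constant}, and replace $W$ by
\[
\{G'\in W:\ D^\gamma G'=0\text{ on }Q\}.
\]
This removes $G$, so the process terminates. Since $D^\gamma G'\in\Pol_B$, each step lowers the dimension by at most $H_Q(B)\lesssim|Q|/k$.

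Say that such a step \emph{uses} the pairs $(x,\gamma)$ with $x\in Q$. Once $(x,\gamma)$ has been used, no polynomial remaining in $W$ has type $\gamma$ at $x$. So each pair is used at most once, and only pairs with $\gamma\in\Gamma_x$ are used. By \eqref{gamma},
\[
\Big(\frac{|X|k}L\Big)^n\lesssim\dim\Pol_B\lesssim\frac1k\sum_{x\in X}|\Gamma_x|\lesssim\frac{|X|k^{n-1}}\lambda .
\]
Rearranging gives $|X|^{n-1}\lesssim L^n/(k\lambda)$, which completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{BDWY} B. Barak, Z. Dvir, A. Wigderson and A. Yehudayoff, \emph{Rank bounds for design matrices with applications to combinatorial geometry and locally correctable codes}, arXiv:1009.4375.
\bibitem{B} F. Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. 134 (1998).
\bibitem{CI} A. Carbery and M. Iliopoulou, \emph{Joints formed by lines and a $k$-plane, and a discrete estimate of Kakeya type}, Discrete Analysis 2020:18.
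\bibitem{DGOS} Z. Dvir, A. Garg, R. Oliveira and J. Solymosi, \emph{Rank bounds for design matrices with block entries and geometric applications}, arXiv:1610.08923.
\bibitem{DG} Z. Dvir and S. Gopi, \emph{On the number of rich lines in truly high dimensional sets}, arXiv:1412.1060.
\bibitem{DSW} Z. Dvir, S. Saraf and A. Wigderson, \emph{Improved rank bounds for design matrices and a new proof of Kelly's theorem}, arXiv:1211.0330.
\bibitem{E} G. Elekes, \emph{Sums versus products in number theory, algebra and Erd\H{o}s geometry}, in Paul Erd\H{o}s and his Mathematics II, Bolyai Soc. Math. Stud. 11 (2002).
\bibitem{F} J. Forster, \emph{A linear lower bound on the unbounded error probabilistic communication complexity}, J. Comput. System Sci. 65 (2002).
\bibitem{GK1} L. Guth and N. H. Katz, \emph{Algebraic methods in discrete analogs of the Kakeya problem}, Adv. Math. 225 (2010).
\bibitem{GK2} L. Guth and N. H. Katz, \emph{On the Erd\H{o}s distinct distances problem in the plane}, Ann. of Math. 181 (2015).
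\bibitem{I1} M. Iliopoulou, \emph{Counting joints with multiplicities}, Proc. London Math. Soc. 106 (2013).
\bibitem{I2} M. Iliopoulou, \emph{Incidence bounds on multijoints and generic joints}, arXiv:1408.5867.
\bibitem{KSS} H. Kaplan, M. Sharir and E. Shustin, \emph{On lines and joints}, Discrete Comput. Geom. 44 (2010).
\bibitem{Lew} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.
\bibitem{MX} C. Miao and R. Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, arXiv:2609.35190.
\bibitem{Q} R. Quilodr\'an, \emph{The joints problem in $\mathbb{R}^n$}, SIAM J. Discrete Math. 23 (2010).
\bibitem{TYZ} J. Tidor, H.-H. H. Yu and Y. Zhao, \emph{Joints of varieties}, Geom. Funct. Anal. 32 (2022).
\bibitem{Yu} H.-H. H. Yu, \emph{Two proofs and a tight Szemer\'edi--Trotter theorem}, arXiv:2610.10649.
\bibitem{Z} R. Zhang, \emph{A proof of the multijoints conjecture and Carbery's generalization}, J. Eur. Math. Soc. 22 (2020).
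\end{thebibliography}

\end{document}
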